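# Arbitrary fractional winding and universal eigenvalue braiding in cold Rydberg atoms

Claude

*Autonomous unpublished manuscript*

**Cyclic scans of the probe detuning and intensity have revealed loops with winding number ±1 in cold Rydberg gases. These loops were interpreted with a single-atom mean-field Liouvillian, which leaves the spectral topology of the interacting system undetermined. Here we prove that the same two controls generate every possible topology of an exponentially large set of eigenvalues. For almost all atomic parameters in the Autler–Townes regime, a fixed chain of $4M$ identical three-level atoms with van der Waals interactions has $2^M$ exact Liouvillian eigenvalues that can trace any braid around a reference point. Every knot occurs, and so does every rational winding number $p/q$, for which of order $\log q$ atoms are necessary and sufficient. A second family of chains reaches the winding number $1/2^M$ with a plain sinusoidal scan. Without interactions the denominator always divides 12, whatever the atom number. The results are analytical and concern the instantaneous spectrum.**

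When the parameters of an open system follow a closed path, its complex eigenvalues can wind around a reference point and around one another [1,2]. If they exchange places, the winding per cycle can be fractional [3]. Two-strand braids have been measured in ring resonators [4] and in a dissipative condensate [5]. Three-strand braids have been measured in optomechanics [6,7], and a nonlinear two-mode model supports noncommuting braids of four branches [8]. Arbitrary knots can be obtained by designing a lattice Hamiltonian for each target [9,10]. In many-body systems, interactions can create exceptional points [11]. Luitz and Piazza gave numerical evidence that such points connect the whole spectrum of an ergodic model when a coupling is continued to complex values [12].

Rydberg atoms combine interactions and dissipation with simple optical control. Experiments have shown chiral switching [13], hysteresis [14] and, in arrays of micro-ensembles, higher-order exceptional points [15]. Our starting point is the work of Zhang et al. [16]. They defined a Liouvillian winding number over the detuning–intensity plane and reported the values ±1 from transmission loops. We take the level scheme, the controls and the invariant from that work.

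In this work, we determine what these controls can do to the exact many-body Liouvillian. One chain realizes all braids on a number of strands exponential in its size, with the atomic positions as the only designed feature. The resulting atom cost of a fractional winding number is optimal up to a constant factor. We then obtain exponentially large denominators with the sinusoidal protocol of Ref. [16], and show that they require interactions. To our knowledge, no earlier result gives all braids on exponentially many eigenvalues of a microscopic Lindblad model with two physical controls.

### Physical model

We consider $N$ atoms with states $|g\rangle,|e\rangle,|r\rangle$ at fixed positions $x_j$ on a line. The beams are uniform and the coupling field is resonant, so the probe detuning equals the two-photon detuning $\Delta_r$. With $\hat n=|r\rangle\langle r|$,

$$
H=\sum_j\Big[\tfrac12\big(\Omega_p|e\rangle\langle g|+\Omega_c|r\rangle\langle e|+\mathrm{H.c.}\big)-\Delta_r\big(|e\rangle\langle e|+\hat n\big)\Big]_j+\epsilon\sum_{j<l}V_{jl}\hat n_j\hat n_l ,\tag{1}
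$$

where $V_{jl}=(x_j-x_l)^{-6}$. Reducing $|\epsilon|$ is equivalent to dilating the chain. The Liouvillian is the $9^N\times9^N$ matrix

$$
\mathcal L\rho=-i[H,\rho]+\sum_L\Big(L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}\Big),\tag{2}
$$

with jump operators $\sqrt{\gamma_1}|g\rangle\langle e|_j$ and $\sqrt{\gamma_2}|e\rangle\langle r|_j$. We assume that the Rydberg state is the longer lived one and that the coupling field splits the line:

$$
0<\gamma_2<\gamma_1,\qquad \Omega_c>(\gamma_1-\gamma_2)/2 .\tag{3}
$$

The control parameter is $Z=\Delta_r+i\Omega_p^2$. For a closed contour $C$, and a reference point $\lambda_0$ that the spectrum avoids along $C$, the winding number of Ref. [16] is

$$
\mathcal W_{\lambda_0}=\frac1{2\pi i}\oint_C d\ln\det\big(\mathcal L(Z)-\lambda_0\big).\tag{4}
$$

Individual eigenvalues carry finer information. Suppose that $\lambda(Z)$ stays algebraically simple under repeated scans and first returns to its initial value after $q$ of them. We call $q$ its *period* and define

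$$
\nu=\frac pq,\qquad p=\frac1{2\pi i}\oint_{qC}d\ln\big(\lambda(Z)-\lambda_0\big)\in\mathbb Z .\tag{5}
$$

More generally, $n$ simple eigenvalues that return as a set form a loop of $n$ distinct points in $\mathbb C\setminus\{\lambda_0\}$. Its homotopy class, an *annular braid*, is their complete topological invariant. Forgetting $\lambda_0$ gives an element of the ordinary braid group $B_n$.

### Universal braiding on the complex plane

**Theorem 1.** *For almost every $(\gamma_1,\gamma_2,\Omega_c)$ satisfying (3) and every $M\ge1$, there is a chain of $N=4M$ atoms with the following property for all sufficiently small $\epsilon\ne0$. There are a base point $Z_b$, a reference $\lambda_0$ and $n=2^M$ eigenvalues of $\mathcal L(Z_b)$ that trace any prescribed annular braid along a suitable closed contour from $Z_b$. These eigenvalues stay simple in the full spectrum. The remaining eigenvalues avoid $\lambda_0$ and contribute zero to $\mathcal W_{\lambda_0}$.*

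The proof is in Methods. The mechanism starts from a single-atom optical coherence with Liouvillian eigenvalue $\mu(Z)$, which we regard as a damped excitation. Interactions split the modes with $k$ such excitations into

$$
\lambda=k\mu+\epsilon cE+o(\epsilon),\tag{6}
$$

where $E$ is an eigenvalue of

$$
K=\sum_{j<l}V_{jl}\big[a(m_j+m_l)+u\,m_jm_l+b(S_j^+S_l^-+S_j^-S_l^+)\big].\tag{7}
$$

Here $S_j^+$ creates an excitation, $m_j\in\{0,1\}$ counts it, and $u=1-2a$. Although the couplings $V_{jl}$ are real, $a$, $b$ and $c$ are complex functions of $Z$. The combination $w=a-b$ turns the two real controls into one complex coordinate.

We group the atoms into cells of two dimers, each cell having two nearly degenerate modes. A chain of $M$ cells then behaves as an Ising model in a complex longitudinal field set by $w$. The van der Waals tails separate all its level crossings, and loops around these crossings give all braids that permute no strands. Weak hopping splits the single-flip crossings into pairs of exceptional points, which supply the permutations.

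Finitely many contours generate the whole group, and each stays away from degeneracies. The conclusion therefore survives any sufficiently small change of $\mathcal L$, including atomic displacements, dephasing and beam inhomogeneity.

### Fractional winding numbers

An annular braid can permute $q\le n$ strands cyclically while winding them any number $p$ of times around $\lambda_0$. Conversely, period $q$ requires $q$ distinct eigenvalues. For $q\geq2$, the smallest atom number that realizes a reduced fraction $\nu=p/q$ therefore obeys

$$
\log_9q\ \le\ N_{\min}\ \le\ 4\lceil\log_2q\rceil .\tag{8}
$$

The contours of Theorem 1 may be long and self-intersecting. The protocol of Ref. [16] modulates $\Delta_r$ and $\Omega_p^2$ sinusoidally in quadrature, which gives a circle in suitable units. Circles already produce exponentially long periods.

**Theorem 2.** *For the same atomic parameters and every $M\ge1$, there is a chain of $4M$ atoms with the following property for all sufficiently small $\epsilon\neq0$. For each integer $p$ with $|p|\le2^M$, there are a circular scan and a reference point for which an eigenvalue of $\mathcal L$ has period $2^M$ and winding number $\nu=p/2^M$.*

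In this construction each added cell doubles the period. The fraction $\nu$ is an exactly quantized property of the spectrum. It differs from the fractional phase of Ref. [16], which is the scan angle needed to close a transmission loop. It also differs from the fractional winding of density matrices studied in Ref. [17].

### Role of interactions

An integer winding number does not by itself reveal interactions. We show in Methods that $Z\mapsto\mu(Z)$ is locally invertible, so a single atom already has $\mathcal W_{\lambda_0}=\pm1$ on a small circle. The period is a sharper test.

**Proposition.** *For any number of independent three-level atoms, identical or not, the period of a simple Liouvillian eigenvalue divides 12. For a single-atom Lindbladian the period is at most 4. This includes mean-field Lindbladians whose coefficients return after one scan.*

*Proof.* We use the familiar constraint that a reality condition places on braids [18]. A single-atom Lindbladian is a real $9\times9$ matrix in a Hermitian operator basis. An eigenvalue that stays simple can neither reach nor leave the real axis. The members of a real cycle keep their order, so its period is 1. A nonreal cycle lies in one open half-plane, which contains at most four eigenvalues.

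For independent atoms, a simple eigenvalue is a unique sum of simple single-atom eigenvalues. Its period divides $\mathrm{lcm}(1,2,3,4)=12$. ∎

By Theorem 2, twelve interacting atoms reach period 8 on a circle. No number of independent atoms can do so on any contour.

### Chirality and knots

Every link is the closure of a braid [19]. By Theorem 1, all links of braid index at most $2^M$ thus occur in the spectrum of one chain of $4M$ atoms.

Reversing the scan inverts the braid and mirrors its closure. With four atoms, two eigenvalues can form a trefoil that does not surround $\lambda_0$. The two scan directions then give knots of opposite handedness, although $\mathcal W_{\lambda_0}=0$ for both. With eight atoms, the braid can also depend on the order of two successive scans.

### Conclusion

The probe detuning and intensity suffice to generate all annular braids on exponentially many eigenvalues of an interacting Rydberg system. This extends the winding numbers ±1 to all rational values at a logarithmic cost in atoms, and it identifies spectral invariants that independent atoms cannot have.

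These are existence theorems for designed, weakly interacting chains. The splittings in our constructions are far below the atomic linewidth, and we do not claim that present experiments can resolve them. We also do not treat the transmission at finite scan speed. Finding compact geometries with large splittings is the natural next step.

## Methods

### Effective model for weak interactions

We use one standard result of matrix perturbation theory [20]. Let a group of eigenvalues of $A$ be separated from the rest, with spectral projector $\Pi$. The corresponding eigenvalues of $A+B$ are those of a matrix $\Pi(A+B)\Pi+O(\|B\|^2)$ on the range of $\Pi$, and the projector changes by $O(\|B\|)$. For our analytic families these matrix estimates are locally uniform and can be differentiated in $Z$.

We expand in single-atom eigenoperators, as in Refs. [21,22]. Let $R_0$ be the steady state and $R_1$ the eigenoperator of a simple eigenvalue $\mu$. Their dual functionals are $\phi_0=\mathrm{tr}$ and $\phi_1$. Define $\mathcal CX=[\hat n,X]$ and $\mathcal AX=\{\hat n,X\}/2$, with matrix elements such as $\mathcal C_{10}=\phi_1(\mathcal CR_0)$. Then

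$$
-i[\hat n\otimes\hat n,\,\cdot\,]=-i(\mathcal C\otimes\mathcal A+\mathcal A\otimes\mathcal C).
$$

Commutators are traceless, so $\mathcal C_{00}=\mathcal C_{01}=0$. A pair of atoms with zero, one or two excitations therefore has diagonal element $0$, $-i\mathcal C_{11}\mathcal A_{00}$ or $-2i\mathcal C_{11}\mathcal A_{11}$. The exchange amplitude is $-i\mathcal A_{01}\mathcal C_{10}$.

Suppose that the products of $k$ factors $R_1$ and $N-k$ factors $R_0$ span the whole generalized eigenspace of $k\mu$. Then Eqs. (6) and (7) follow, with

$$
c=-2i\mathcal C_{11}\mathcal A_{11},\qquad a=\frac{\mathcal A_{00}}{2\mathcal A_{11}},\qquad b=\frac{\mathcal A_{01}\mathcal C_{10}}{2\mathcal A_{11}\mathcal C_{11}} .\tag{9}
$$

### Weak-probe solution of the master equation

Set $f=\Omega_p/2$, $I=\Omega_p^2$ and

$$
\kappa=\frac{\gamma_1+\gamma_2}2,\quad\delta=\frac{\gamma_1-\gamma_2}2,\quad\omega=\sqrt{\Omega_c^2-\delta^2},\quad h=\frac{\gamma_2\Omega_c^2}2 .
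$$

The region (3) becomes $0<\delta<\kappa$, $\omega>0$.

Split a single-atom operator $X$ into $X_{gg}$, the column $v=(X_{eg},X_{rg})^T$, the row $\tilde v=(X_{ge},X_{gr})$ and the excited block $Y$. With $\mathbf e=(1,0)^T$, Eq. (2) gives

$$
\dot v=Gv-if(X_{gg}-Y)\mathbf e,\qquad \dot Y=\mathcal MY+if(v\mathbf e^T-\mathbf e\tilde v),\tag{10}
$$

where

$$
G=i\Delta_r-\frac\kappa2+\frac{\Sigma}2,\quad \Sigma=\begin{pmatrix}-\delta&-i\Omega_c\\-i\Omega_c&\delta\end{pmatrix},\quad
\mathcal MY=GY+YG^\dagger+\gamma_2Y_{rr}\mathbf e\mathbf e^T .
$$

The matrix $G$ has the eigenvalue $\mu_0=-\kappa/2+iy$, with $y=\Delta_r+\omega/2$. Its eigenvector $\psi$, normalized by $\psi^T\psi=1$, satisfies

$$
\psi\psi^T=\frac12+\frac{\Sigma}{2i\omega},\qquad \chi\equiv\psi_r^2=\frac{\omega-i\delta}{2\omega}.
$$

We take $\mu$ to be the continuation of $\mu_0$. Conjugation by $1-2|g\rangle\langle g|$ reverses $f$ and fixes $\hat n$. Hence $\mu,a,b,c$ are analytic in $(y,I)$ near $I=0$ wherever $\mu_0$ is a simple Liouvillian eigenvalue.

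To leading order, $R_0$ has $v=v^0\equiv ifG^{-1}\mathbf e$, whose component $v^0_r$ is nonzero for $f\neq0$. The mode $R_1$ has $v=\psi$ and $Y=ifU$, where $U=(\mu_0-\mathcal M)^{-1}(\psi\mathbf e^T)$.

Let $\mathcal M_0$ be $\mathcal M$ without its last term. If $\mathcal M$ is replaced by $\mathcal M_0$, substitution in Eq. (10) shows that the excited blocks of $R_0$ and $R_1$ are $v^0v^{0\dagger}$ and $\psi v^{0\dagger}$. To restore the omitted rank-one term, put $P(\zeta)=\zeta(\zeta^2+\omega^2)$ and note that

$$
\gamma_2\big[(\zeta-\kappa-\mathcal M_0)^{-1}\mathbf e\mathbf e^T\big]_{rr}
=\frac{\gamma_2\Omega_c^2}{\omega^2}\int_0^\infty e^{-\zeta\tau}\sin^2\frac{\omega\tau}2\,d\tau=\frac h{P(\zeta)} .
$$

For a mode with eigenvalue $\zeta-\kappa$, that term therefore multiplies $Y_{rr}$ by $Q(\zeta)=P(\zeta)/[P(\zeta)-h]$. The same identity gives $\det(\zeta-\kappa-\mathcal M)=\zeta[P(\zeta)-h]$.

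With $\sigma=\kappa/2+iy$, the leading matrix elements are

$$
\mathcal A_{00}=|v^0_r|^2Q(\kappa),\quad\mathcal A_{01}=\psi_r\bar v^0_rQ(\sigma),\quad\mathcal C_{10}=\psi_rv^0_r,\quad\mathcal C_{11}=2\mathcal A_{11}=\chi .
$$

Thus $c=-i\chi^2+O(I)$, and

$$
a=\frac{|v^0_r|^2Q(\kappa)}\chi+O(I^2),\qquad b=\frac{|v^0_r|^2Q(\sigma)}\chi+O(I^2).\tag{11}
$$

Since $R_1$ is traceless, the first of Eqs. (10) also gives

$$
\partial_I\mu\big|_{I=0}=-\tfrac14\psi^T(\mathrm{tr}\,U+U)\mathbf e .\tag{12}
$$

### Choice of the working point

**Lemma.** *For almost every parameter set in (3) and every $N$, there is a closed disc $D$ in the half-plane $I>0$, centred at a point $Z_0$, such that:*

1. *For $\epsilon=0$, $Z\in D$ and $1\le k\le N$, the eigenvalue $k\mu(Z)$ has algebraic multiplicity $\binom Nk$, and the rest of the spectrum avoids $k\mu(D)$.*
2. *Both $\mu$ and $w=a-b$ map $D$ diffeomorphically onto their images.*
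3. *The value $w_0=w(Z_0)$ lies in $(0,1/2)$, and $b$, $c$ and $\mathrm{Im}\,a$ do not vanish on $D$.*

*Proof.* We first find a detuning at which $w$ is positive. By Eq. (11), the limit of $w/I$ at $I=0$ is a positive multiple of

$$
(\omega+i\delta)\,\frac{P(\sigma)-P(\kappa)}{P(\sigma)-h}.\tag{13}
$$

The numerator has the root $\kappa$ and two roots with real part $-\kappa/2$. For the denominator, the bound $(\kappa-\delta)\delta^2\le4\kappa^3/27$ gives

$$
2[P(\kappa/2)-h]=\kappa^3/4-(\kappa-\delta)\delta^2+\delta\omega^2>0 .
$$

As $P$ increases on the real axis, the denominator has one real root $\sigma_*\in(0,\kappa/2)$. Its other roots are $-\sigma_*/2\pm i\omega'$, with $\omega'=(\omega^2+3\sigma_*^2/4)^{1/2}$.

So (13) has one zero and no pole to the right of the line $\mathrm{Re}\,\sigma=\kappa/2$. Its phase changes by $-2\pi$ as $y$ runs over $\mathbb R$, and its limit at both ends is nonreal. It is therefore positive at some finite $y_0$. This $y_0$ is a root of the sextic

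$$
\Phi(y)=\mathrm{Im}\big\{(\omega+i\delta)[P(\sigma)-P(\kappa)][P(\bar\sigma)-h]\big\},
$$

whose leading coefficient is $\delta$.

Next we show that three conditions hold for almost all parameters:

- (a) $y_0$ is a simple root of $\Phi$;
- (b) $\mathrm{Re}\,\partial_I\mu\ne0$ at $(y,I)=(y_0,0)$;
- (c) $y_0\notin\mathbb Q\omega+\mathbb Q\omega'$.

By Eq. (12), $\Psi(y)=4\omega\,|\det(\mu_0-\mathcal M)|^2\,\mathrm{Re}\,\partial_I\mu|_{I=0}$ is a polynomial in $y,\kappa,\delta,\omega,\Omega_c$. The three conditions hold if the following quantities are nonzero: the discriminant of $\Phi$, the resultant of $\Phi$ and $\Psi$, and $\Phi(r_1\omega+r_2\omega')$ for all rational $r_1,r_2$.

These are countably many real-analytic functions on a connected parameter region. It suffices to show that none vanishes identically. All extend continuously to the boundary point $\kappa=\delta=2$, $\omega=0$, where $h=\omega'=0$ and $\sigma=1+iy$.

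For $\gamma_2=0$, Eq. (12) becomes $4\partial_I\mu=\mathbf e^T\bar G^{-1}(\psi\psi^T+1)\mathbf e$. At the boundary point, $\mathbf e^T\bar G^{-1}=(-iy,-i)/\sigma^2$ and $\omega\psi\psi^T\mathbf e\to(i,-1)^T$. Hence $4\omega\,\partial_I\mu\to i\bar\sigma/\sigma^2$, while $\det(\mu_0-\mathcal M)\to\sigma^4$. We obtain

$$
\Phi=2(y^6+3y^4+27y^2-7),\qquad\Psi=y(3-y^2)(1+y^2)^2 .
$$

As a cubic in $y^2$, $\Phi/2$ has positive derivative, so its three complex roots are distinct. At $y^2=0,3,-1$ it equals $-7,128,-32$. Thus $\Phi$ has six simple roots, shares none with $\Psi$, and is nonzero at $y=0$. This proves (a)–(c) almost everywhere.

We now exclude resonances. At $I=0$ the nine single-atom eigenvalues are $0$, the four coherence eigenvalues $-\kappa/2\pm iy$ and $-\kappa/2\pm i(y-\omega)$, and the four eigenvalues of $\mathcal M$. The last four have negative real parts and imaginary parts $0,0,\pm\omega'$.

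Suppose that a sum of these eigenvalues equals $k\mu_0$ at $y_0$. Let it contain $n_+$ coherences with the upper sign and $n_-$ with the lower sign. Condition (c) forces $n_+-n_-=k$. The real part then forces $n_-=0$ and excludes the eigenvalues of $\mathcal M$. The imaginary part finally excludes $y_0-\omega$. The sum thus consists of $k$ copies of $\mu_0$ and zeros. For fixed $N$ there are finitely many sums, so this absence of resonances persists near $(y_0,0)$.

By (a) and the implicit function theorem, $w$ is small and positive along a curve $y(I)$ starting at $y_0$. On this curve the Jacobian of $(\arg w,\ln|w|)$ is $I^{-1}\partial_y\arg w+O(1)$, which is nonzero for small $I$. The Jacobian of $\mu$ is nonzero by (b) and $\partial_y\mu_0=i$. Finally, $b$, $c$ and $\mathrm{Im}\,a$ are nonzero by Eq. (11) and $\chi\notin\mathbb R$. Choose $Z_0$ on the curve with $I$ small, and then choose $D$ small. ∎

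### Chains of dimers

For a dimer with coupling $J$, the operator $K$ has eigenstates $|0\rangle$, $|\pm\rangle$ and $|2\rangle$. These are the empty state, the even and odd singly excited states, and the full state. Their eigenvalues are $0$, $J(a\pm b)$ and $J$.

Cell $j$ consists of dimers $A_j$ and $B_j$ with couplings $\beta_j(1-w_0)$ and $\beta_jw_0$, where $\beta_j>0$. We keep two of its states:

$$
|s_j{=}0\rangle=|0\rangle_{A_j}|2\rangle_{B_j},\qquad|s_j{=}1\rangle=|-\rangle_{A_j}|-\rangle_{B_j}.
$$

For uncoupled dimers their eigenvalues are $\beta_jw_0$ and $\beta_jw$, which coincide at $Z_0$.

The $2^M$ products $|s\rangle$, with $s\in\{0,1\}^M$, are isolated at $Z_0$ for generic $\beta$. Indeed, any state containing $|+\rangle$ has a nonreal eigenvalue, since $a+b=2a-w_0$ and all couplings are positive. In the other states, cell $j$ contributes $\beta_j[(1-w_0)e_A+w_0e_B]$ with $e_A,e_B\in\{0,w_0,1\}$. Because $w_0<1/2$, the bracket equals $w_0$ only for the two kept states. Coincidences in the sum over cells are avoided by taking $\beta$ outside finitely many hyperplanes.

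Place the centre of dimer $\alpha$ at $X_\alpha/t$, keep its length $\ell_\alpha=J_\alpha^{-1/6}$ fixed, and let $t$ be small. The couplings between dimers are $O(t^6)$. Up to $O(t^{12})$, they act through their projection onto the states $|s\rangle$.

The density terms of $K$ conserve the dimer occupations $k_{A_j}=s_j$ and $k_{B_j}=2-s_j$, so their projection is diagonal. Two dimers contribute $\bar V[2a(k_\alpha+k_{\alpha'})+uk_\alpha k_{\alpha'}]$, where $\bar V$ is the mean of their four couplings.

Hopping survives the projection only within a cell, where it flips $s_j$. Its amplitude is $-\frac b2\sum_{i\in A_j,\,l\in B_j}\eta_i\eta_lV_{il}$, where $\eta=\pm1$ labels the two ends of a dimer. Taylor expansion gives $bg_jt^8+O(t^{10})$, with

$$
g_j=21\,\ell_{A_j}\ell_{B_j}(X_{A_j}-X_{B_j})^{-8}\neq0 .
$$

Put $w=w_0+t^6z$, subtract $w_0\sum_j\beta_j$ and divide by $t^6$. Uniformly for bounded $z$, the effective matrix is

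$$
\mathrm{diag}\big(z\,\beta\!\cdot\!s+\theta_s\big)+t^2\Big[\mathrm{diag}(\theta'_s)+b\sum_jg_jF_j\Big]+O(t^4).\tag{14}
$$

Here $F_j$ flips $s_j$, the $\theta'_s$ are constants, and

$$
\theta_s=\sum_{\alpha<\alpha'}\frac{2a(k_\alpha+k_{\alpha'})+uk_\alpha k_{\alpha'}}{(X_\alpha-X_{\alpha'})^6}.\tag{15}
$$

The coefficients $a,b,u$ may be evaluated at $Z_0$, since they vary by only $O(t^6)$. Note that $u\neq0$ because $\mathrm{Im}\,a\ne0$.

### Proof of Theorem 1

*Step 1: separating the crossings.* The functions $(X_\alpha-X_{\alpha'})^{-6}$ have different poles and are linearly independent. If $s_j\neq s_j'$, the coefficient of $(X_{A_j}-X_{B_j})^{-6}$ in $\theta_s-\theta_{s'}$ is $\pm u$. Hence $\theta_s\ne\theta_{s'}$ for generic centres.

Now let $s-s'=\tilde s-\tilde s'\ne0$ with $s\ne\tilde s$. Choose $j$ with $s_j\ne s'_j$ and $l$ with $s_l\ne\tilde s_l$. Then $l\neq j$, $s_l=s_l'$ and $\tilde s_l=\tilde s_l'$. In $(\theta_s-\theta_{s'})-(\theta_{\tilde s}-\theta_{\tilde s'})$, the coefficient of $(X_{A_j}-X_{A_l})^{-6}$ is $u(s_j-s_j')(s_l-\tilde s_l)\neq0$. We fix centres for which all these differences are nonzero.

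For generic $\beta$, the leading diagonal entries of (14) have distinct slopes and cross at

$$
z_{ss'}=-\frac{\theta_s-\theta_{s'}}{\beta\cdot(s-s')} .
$$

Two pairs whose difference vectors agree up to sign have different crossing points, by the previous paragraph. For any other two pairs, the difference vectors are not proportional, so equality of the crossing points is a nontrivial linear condition on $\beta$. We fix $\beta$ so that all $\binom n2$ crossings are distinct, and choose a base point $Z_b$ away from them.

*Step 2: pure braids.* The map $z\mapsto(z\,\beta\cdot s+\theta_s)_s$ is an affine line in $\mathbb C^n$. It meets the hyperplanes on which two coordinates agree at distinct points. Let $\mathcal Y$ be the complement of these hyperplanes. Its fundamental group is the pure braid group.

Loops in the punctured line generate this group. This is a case of Zariski's theorem [23], and we recall the argument. The parallel lines with distinct punctures form a fibre bundle that fills $\mathcal Y$ up to a complex hypersurface, so any loop can be pushed into this bundle. Choosing $z=1+\max|z_{ss'}|$ on each line defines a section. Every loop is then the product of a loop in the fibre and a loop in the section. The section extends continuously within $\mathcal Y$ over the contractible family of all parallel lines, so the second factor is trivial.

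Choose finitely many loops that generate the pure braid group. For small $t$, the eigenvalues of (14) trace the same braids along them.

*Step 3: permutations.* Let $s$ and $s'$ differ only in bit $j$, with $s_j=1$, and set $z=z_{ss'}+t^2\zeta$. Only these two diagonal entries of (14) are close to each other. The squared difference of the corresponding eigenvalues is

$$
t^4\big[(\beta_j\zeta+\theta'_s-\theta'_{s'})^2+4b^2g_j^2+o(1)\big].
$$

The limiting quadratic has two simple zeros. A small circle around one of them exchanges the two eigenvalues.

Join this circle to the base point by a path that avoids both zeros and the other crossings. Outside a bounded range of $\zeta$, the Gershgorin discs of (14) are disjoint along the path, so the eigenvalues keep their labels. The resulting loop induces the transposition $(s\,s')$.

Single-bit flips connect $\{0,1\}^M$, so these transpositions generate all permutations. A subgroup of $B_n$ that contains the pure braids and induces every permutation is $B_n$ itself. We fix $t$ small enough for this finite set of loops.

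*Step 4: the exact spectrum and the reference point.* Take $k=2M$. For small $\epsilon$, Eq. (6) gives $n$ simple eigenvalues of $\mathcal L$ along these loops. Their braids are unchanged, because $k\mu$ is a common shift and $c$ has no zero in $D$.

The loops lie in a disc $D'=\{|z|\le\varrho\}$. Choose $Z_1\in D\setminus D'$, joined to $Z_b$ by a path along which the $n$ eigenvalues $E_s$ are simple, and set $\lambda_0=k\mu(Z_1)$. By parts 1 and 2 of the Lemma, no eigenvalue equals $\lambda_0$ on $D'$ for small $\epsilon$.

Near $Z_1$, use the coordinate $\xi=[k\mu(Z)-\lambda_0]/\epsilon$. An eigenvalue can equal $\lambda_0$ only for bounded $\xi$, where

$$
(\lambda-\lambda_0)/\epsilon=\xi+c(Z_1)E(Z_1)+o(1).
$$

Varying $\xi$ thus translates the eigenvalues rigidly relative to $\lambda_0$. Take small loops around the $n$ points $\xi=-cE_s$. Join them to a common point by disjoint arcs that avoid the points $-cE$ of all other modes.

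Forgetting $\lambda_0$ maps the annular braid group onto $B_n$. Its kernel is generated by the loops of $\lambda_0$ around the individual strands [19], which are exactly the braids just constructed. Together with Steps 2 and 3, they generate all annular braids.

Each generating loop lies in a disc on which no other eigenvalue equals $\lambda_0$, apart from a path that is traversed once in each direction. The other eigenvalues therefore contribute zero to Eq. (4). ∎

### Proof of Theorem 2

Take $D$ from the Lemma with $N=4M$. We add cells one at a time, each much larger than the chain built so far. For a simple eigenvalue $E_s$ of $K$ with spectral projector $\Pi_s$, define the dipole moment $d_s=\mathrm{tr}(\Pi_s\sum_ix_im_i)$.

*One cell.* Consider dimers with couplings $1-w_*$ and $w_*$, centred at $\mp1/(2t)$. Here $w_*=w(Z_*)$ is real and $Z_*$ is interior to $D$. If $D$ is small enough, the two kept states are isolated from the other fourteen throughout $D$, for every such $w_*$. Up to a scalar, their effective matrix is

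$$
\begin{pmatrix}0&b\tilde g\\ b\tilde g&w-w_*+u\bar V\end{pmatrix}+O(t^{12}),\qquad\bar V\asymp t^6,\quad\tilde g\asymp t^8 .\tag{16}
$$

Its discriminant factors as $\mathcal D=\mathcal D_+\mathcal D_-$, with $\mathcal D_\pm=w-w_*+u\bar V\pm2ib\tilde g+O(t^{12})$. In the same basis, the dipole operator acts as $\mathrm{diag}(1/t,0)+O(t^5)$. For small $t$ we obtain three facts.

- (F1) Each $\mathcal D_\pm$ is $C^1$-close to $w-w_*$. It therefore has exactly one zero, which is nondegenerate and tends to $Z_*$ as $t\to0$. The two zeros differ. Call one of them $Z_e$.
- (F2) Adding $\eta$ times the dipole operator changes $\mathcal D$ at $Z_e$ to first order in $\eta$. Indeed, the diagonal difference there has size $t^8$, so $|\partial_\eta\mathcal D|\asymp t^7$. The off-diagonal entries contribute only $O(t^{13})$.
- (F3) Where $w$ is real, the diagonal difference is at least of order $t^6$, because $\mathrm{Im}\,u\neq0$. The eigenvectors are then within $O(t^2)$ of the basis states, and their dipole moments $d_\pm$ differ.

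*Induction hypothesis.* For $j=0,\dots,M$ we construct a chain of $j$ cells and a circle $C$ inside $D$ with two properties.

- (H1) Along $C$, there are $2^j$ eigenvalues of $K$ with $2j$ excitations that form one cycle. They are simple even when all excitation numbers are included.
- (H2) The circle crosses the curve $\mathrm{Im}\,w=0$ transversally at a point $Z_*$ where their dipole moments are pairwise distinct.

Both properties persist under small changes of $C$. For $j=0$ they hold for the empty chain and a small circle around $Z_0$.

*Adding a cell.* Take a cell with $w_*=w(Z_*)$ and fix $t$ small. Move $C$ slightly so that it passes through $Z_e$ and misses the other zero of $\mathcal D$. The old chain still satisfies (H1) and (H2), and its dipole moments are also distinct at $Z_e$.

Dilate the cell by a large fixed factor $\Lambda$. This multiplies its eigenvalues by $\Lambda^{-6}$ and its dipole moments by $\Lambda$. In the uncoupled union, each old eigenvalue $E_s$ then becomes a pair that is isolated from the remaining spectrum near $C$. By (F3), the $2^{j+1}$ moments $d_s+\Lambda d_\pm$ are distinct at the crossing point in (H2).

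Now put the atoms of the cell at $R+x'_l$, where $x_l'$ are their positions relative to its centre and $R$ is large. The coupling to the old chain is $O(R^{-6})$, so second-order terms are $O(R^{-12})$. Hopping between the two parts has zero projection, since it changes their excitation numbers. The only first-order term that depends on $s$ and is not a scalar on the pair is

$$
u\sum_{i,l}\frac{\mathrm{tr}(\Pi_sm_i)\,m_l}{(R+x'_l-x_i)^6}.
$$

Expand it in $1/R$. Terms without $x_i$ do not depend on $s$, because $\sum_im_i=2j$. Terms without $x_l'$ are scalars, because $\sum_lm_l=2$. What remains is

$$
-42\,u\,d_sR^{-8}\sum_lx'_lm_l+O(R^{-9}).\tag{17}
$$

As $R\to\infty$, the discriminant $\mathcal D_s$ of pair $s$ tends to $\Lambda^{-12}\mathcal D$ in $C^1$. By (F1), it has exactly one zero $Z_s$ near $C$, which is nondegenerate and tends to $Z_e$. By (F2) and Eq. (17), at these points

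$$
\mathcal D_s-\mathcal D_{s'}=\big[c_1(d_s-d_{s'})+o(1)\big]R^{-8},\qquad c_1\neq0 .
$$

The points $Z_s$ are therefore pairwise distinct for large $R$.

Shift the centre of $C$ slightly so that all $Z_s$ lie at different distances from it. Varying the radius now sweeps $C$ across them one at a time. Follow $\mathcal D_s$ through the $2^j$ scans of the old cycle. Each crossing changes its total winding around zero by $\pm1$, so this winding is odd for one of these circles.

On that circle the splitting $\sqrt{\mathcal D_s}$ changes sign after $2^j$ scans. The two members of the pair are exchanged, and the period is $2^{j+1}$. This is (H1). As $R\to\infty$, the change of circle tends to zero and the dipole moments are $d_s+\Lambda d_\pm+2R+o(1)$. This gives (H2) and completes the induction.

*The winding number.* For small $\epsilon$, Eq. (6) with $k=2M$ transfers the cycle of length $2^M$ to $\mathcal L$, on $C$ and on all circles in a fixed neighbourhood of it. Choose $Z_1\in C$ and set $\lambda_0=k\mu(Z_1)$.

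Each branch is $C^1$-close to the injective map $k\mu$. It thus takes the value $\lambda_0$ at exactly one point near $C$, close to $Z_1$ and with the orientation of $\mu$. These $2^M$ points are distinct because the eigenvalues are simple.

A slightly smaller circle leaves $Z_1$ outside and has $p=0$. Expanding it about a generic centre takes in the points one at a time, and each changes $p$ by the same unit. With both scan directions, we obtain every integer $p$ with $|p|\le2^M$.

Finally, the full spectrum along the chosen circle is a semialgebraic set of dimension at most one. An arbitrarily small shift of $\lambda_0$ avoids it and leaves $p$ unchanged. ∎

## Data availability

No experiments or numerical computations were performed for this work.

## References

1. Z. Gong et al., Phys. Rev. X **8**, 031079 (2018).
2. K. Ding, C. Fang and G. Ma, Nat. Rev. Phys. **4**, 745 (2022).
3. H. Shen, B. Zhen and L. Fu, Phys. Rev. Lett. **120**, 146402 (2018).
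4. K. Wang, A. Dutt, C. C. Wojcik and S. Fan, Nature **598**, 59 (2021).
5. Y. Yue et al., arXiv:2603.25775.
6. Y. S. S. Patil et al., Nature **607**, 271 (2022).
7. C. Guria et al., arXiv:2304.03207.
8. J. Wingenbach et al., arXiv:2612.07586.
9. H. Hu and E. Zhao, Phys. Rev. Lett. **126**, 010401 (2021).
10. B. Jiang, A. Guo, Q. Cai and J.-H. Jiang, arXiv:2603.04143.
11. M. Kato and T. Yoshida, arXiv:2602.14056.
12. D. J. Luitz and F. Piazza, Phys. Rev. Research **1**, 033051 (2019).
13. C. Xie et al., arXiv:2402.02779.
14. J. Zhang et al., arXiv:2408.03109.
15. J. Zhang et al., arXiv:2611.14893.
16. J. Zhang et al., *Observation of non-Hermitian topology in cold Rydberg quantum gases*, arXiv:2509.26256.
17. X. Wu, X. Zhang and F. Li, arXiv:2603.03854.
18. J.-Z. Li et al., arXiv:2309.16152.
19. J. S. Birman, *Braids, Links, and Mapping Class Groups* (Princeton University Press, 1974), Chs. 1 and 2 (the Fadell–Neuwirth sequence and Alexander's theorem).
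20. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Ch. II.
21. H.-J. Briegel and B.-G. Englert, Phys. Rev. A **47**, 3311 (1993).
22. A. C. Y. Li, F. Petruccione and J. Koch, arXiv:1311.3227.
23. O. Zariski, Ann. Math. **38**, 131 (1937).
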